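# The Power of Randomization for Priced AND/OR Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the evaluation of a Boolean function whose variables must be bought at known prices. The goal is to pay little more than the price of the cheapest certificate, on every input.

Let $k$ and $\ell$ be the largest sizes of a minimal 1-certificate and a minimal 0-certificate, and let $\mu=\max\{k,\ell\}$. Charikar, Fagin, Guruswami, Kleinberg, Raghavan, and Sahai proved that the optimal deterministic competitive ratio of an AND/OR tree is $\mu$. The optimal randomized ratio has remained open, with a lower bound of $(\mu+1)/2$ and an upper bound of $5\mu/6$ due to Laber.

We determine the randomized ratio exactly when the cost is measured on true inputs. It is $(\ell+1)/2$ for every AND/OR tree, whereas the deterministic ratio is $\ell$. When the cost is measured on all inputs, we prove an upper bound of $(k+\ell)/2$, which is within an additive $(\min\{k,\ell\}-1)/2$ of optimal. Both results hold for $s$–$t$ connectivity in arbitrary networks.

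We also give a polynomial-time algorithm with ratio $3\mu/4$ on every AND/OR tree with $\mu\ge2$. Its ratio is $(1/2+o(1))\mu$ as the minimum fan-in grows. A gap remains only for trees that have both comparable $k$ and $\ell$ and some gates of small fan-in.

## 1 Introduction

We are given a Boolean function $f$ and a price $c_e\ge0$ for each variable $e$. We learn the value of a variable by paying its price, and we must continue until the value of $f$ is determined. Someone who knew the input would buy only a cheapest certificate. The *competitive ratio* of an algorithm is the largest factor by which it exceeds this price, over all inputs and all prices.

This model was introduced by Charikar, Fagin, Guruswami, Kleinberg, Raghavan, and Sahai [CFG+02]. Their central example is the AND/OR tree, a formula in which every variable occurs once, unnegated.

**Deterministic algorithms.** Let $k$ and $\ell$ be the largest sizes of a minimal 1-certificate and a minimal 0-certificate, and let $\mu=\max\{k,\ell\}$. The optimal deterministic ratio of an AND/OR tree is exactly $\mu$ [CFG+02]. Cicalese and Laber [CL11] extended this to all monotone functions.

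**Randomized versus deterministic algorithms.** On an OR of $\ell$ equally priced variables, a random order improves the ratio from $\ell$ to $(\ell+1)/2$. Since such an OR hides in every minimal 0-certificate, no algorithm beats $(\mu+1)/2$. Can this saving be realized on general trees with general prices?

Laber [Lab08] addressed this open question with a $5\mu/6$-competitive randomized algorithm. To our knowledge, this has remained the best bound.

The difficulty is that the price of evaluating a subtree is not known in advance. A single zero can destroy the cheap certificates of the subtree and leave only expensive ones. This forces an algorithm to interleave its work on several subtrees, while the saving from a random order comes from finishing one subtree before starting the next.

| Functions | Inputs measured | Deterministic | Randomized lower bound | Randomized upper bound |
|---|---|---|---|---|
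| AND/OR trees, networks | true | $\ell$ | $(\ell+1)/2$ | $(\ell+1)/2$ [Thm 4.1] (**tight**) |
| Matroids | true | $\ell$ | $(\ell+1)/2$ | $(\ell+1)/2$ [Thm 7.1] (**tight**) |
| AND/OR trees, networks | all | $\mu$ | $(\mu+1)/2$ | $(k+\ell)/2$ [Thm 5.1] |
| AND/OR trees | all | $\mu$ | $(\mu+1)/2$ | $3\mu/4$ [Thm 6.1] |
| AND/OR trees, fan-in $\ge K$ | all | $\mu$ | $(\mu+1)/2$ | $\frac\mu2+\frac{\mu-1}{2K-2}$ [Thm 6.1] |

*Table 1: Competitive ratios. The last two rows assume $\mu\ge 2$. The previous randomized upper bound for AND/OR trees was $5\mu/6$ [Lab08]. The lower bounds follow from the known construction recalled in Lemma 3.1.*

**Our contribution.** We settle the question for the task of proving a true statement. On every AND/OR tree, the optimal randomized ratio on true inputs is exactly $(\ell+1)/2$. By duality, it is $(k+1)/2$ on false inputs.

For one algorithm serving both kinds of input, we prove the upper bounds $(k+\ell)/2$ and $3\mu/4$, and a sharper bound for large fan-in. The optimal ratio is therefore $(1/2+o(1))\mu$ whenever $\min\{k,\ell\}=o(\mu)$, and also whenever the minimum fan-in tends to infinity.

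We do not close the gap for all trees. For example, when $k=\ell$ and the gates are binary, our bounds are $(\mu+1)/2$ and $3\mu/4$. Also, only the algorithm of Theorem 6.1 is shown to run in polynomial time. The other upper bounds come from the minimax theorem.

**Relation to earlier techniques.** Our main algorithms repeatedly read a whole certificate, which shortens every certificate of the opposite value. This is the classical argument relating decision trees to certificates [BI87]. Fractional covers of the certificates were used for deterministic priced evaluation by Cicalese and Laber [CL11].

The new ingredient is Lemma 3.3. Reading a set of variables helps in two ways: it reduces the number of remaining rounds, and it pays for part of the optimal certificate. We show that, for some set, these two gains together cover the price of the set at half the deterministic rate.

Section 6 combines three familiar devices: random orders for AND/OR trees [SW86, Lab08], balanced spending [CFG+02], and a random rent-or-buy threshold [KMMO94].

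**Relation to instance optimality.** With unit prices, the deterministic ratio is the instance complexity studied in [GKN20, LM26]. A different line of work compares the expected cost on random inputs with that of the best strategy [BLT20, NQR25].

### 1.1 Model

**Certificates.** Let $f:\{0,1\}^E\to\{0,1\}$ be monotone and nonconstant. A *minterm* is an inclusion-minimal set of variables that forces $f=1$ when set to 1. A *maxterm* is an inclusion-minimal set that forces $f=0$ when set to 0. Every minterm intersects every maxterm. Their largest sizes are $k(f)$ and $\ell(f)$, respectively.

For a vector $w$ and a set $S$, write $w(S)=\sum_{e\in S}w_e$ and $|w|=w(E)$. If $f(x)=1$, then $\tau_f(x)$ is the least price $c(Q)$ of a minterm $Q$ on which $x$ is 1. If $f(x)=0$, it is the least price of a maxterm on which $x$ is 0.

**Algorithms and ratios.** An algorithm knows $f$ and $c$, and must be correct on every input for every outcome of its coins. The input is fixed before the coins are tossed.

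Let $\mathcal R(f)$ be the least $\alpha$ such that, for every price vector, some randomized algorithm has expected cost at most $\alpha\,\tau_f(x)$ on every input $x$. Define $\mathcal R_1(f)$ in the same way, requiring the cost bound only when $f(x)=1$.

**Network functions.** Take a directed or undirected multigraph with terminals $s$ and $t$, and one variable for each edge. Its *network function* is 1 exactly when the edges of value 1 contain an $s$–$t$ path. Every AND/OR tree is a network function: use series composition for AND and parallel composition for OR.

### 1.2 Additional results

**General networks.** Theorems 4.1 and 5.1 hold for all network functions. They therefore give the exact ratio for finding a working route by priced tests of individual links.

**Matroids.** The exact bound $(\ell+1)/2$ also holds for finding a working basis of a matroid. Examples are finding a working spanning tree, and finding $r$ ones among $n$ priced variables.

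**Depth two.** On trees of depth at most two, the algorithm of Section 6 has the optimal ratio $(\mu+1)/2$ on all inputs.

### 1.3 Paper Organization

Section 2 collects the facts about certificates that we need, and Section 3 develops the analysis framework. Section 4 proves the tight bound on true inputs. Section 5 treats all inputs, Section 6 gives the polynomial-time algorithm, and Section 7 treats matroids.

## 2 Revisiting Minterms and Maxterms

A *restriction* of $f$ is obtained by fixing some variables. It is the function that remains to be evaluated after those variables have been read.

### 2.1 Reading a Certificate

**Lemma 2.1.** *Let $g'$ be a nonconstant restriction of a monotone function $g$, obtained by fixing the variables in $S$. Then $k(g')\le k(g)$ and $\ell(g')\le\ell(g)$. If $S$ is a minterm of $g$, then $\ell(g')\le\ell(g)-1$. If $S$ is a maxterm of $g$, then $k(g')\le k(g)-1$.*

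*Proof.* Let $C'$ be a maxterm of $g'$, and let $S_0\subseteq S$ contain the variables fixed to 0. Setting $C'\cup S_0$ to 0 forces $g=0$, so this set contains a maxterm $C$ of $g$. Setting $C\setminus S$ to 0 then forces $g'=0$. Since $C\setminus S\subseteq C'$, minimality gives $C'=C\setminus S$.

Hence $|C'|\le\ell(g)$. If $S$ is a minterm, it intersects $C$, so $|C'|\le\ell(g)-1$. The statements about $k$ are dual. ∎

In particular, repeatedly reading a cheapest minterm of the current restriction takes at most $\ell$ rounds. On a true input, each round costs at most $\tau_f(x)$. This gives the deterministic ratio $\ell$ on true inputs.

### 2.2 Covers in Networks

A *cover* of a family $\mathcal F$ of sets is a vector $w\ge0$ with $w(S)\ge1$ for all $S\in\mathcal F$.

**Lemma 2.2.** *Let $g$ be a nonconstant restriction of a network function.*

*(a) If $w$ covers the minterms of $g$, there is a random maxterm $C$ of $g$ with $\Pr[e\in C]\le w_e$ for all $e$.*

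*(b) If $w$ covers the maxterms of $g$, there is a random minterm $P$ of $g$ with $\Pr[e\in P]\le w_e$ for all $e$.*

*Proof.* First suppose that $g$ is itself a network function.

For (a), regard $w$ as edge lengths, and let $d(v)$ be the distance from $s$ to $v$. Then $d(t)\ge1$. Choose $\theta$ uniformly in $[0,1)$. The edges leaving $\{v:d(v)\le\theta\}$ separate $s$ from $t$, so they contain a maxterm. An edge $e$ leaves this set with probability at most $w_e$.

For (b), regard $w$ as capacities. Every $s$–$t$ cut contains a maxterm and therefore has capacity at least 1. By the max-flow min-cut theorem [FF56], there is a flow of value 1. Decompose it into simple paths and cycles, discard the cycles, and choose each path with probability equal to its flow.

Now let $g$ be a restriction of a network function $f$. For (a), extend $w$ by giving weight 0 to the variables fixed to 1, and weight 1 to those fixed to 0. A minterm of $f$ either contains a variable fixed to 0 or contains a minterm of $g$. Thus the extended vector covers the minterms of $f$.

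The resulting random maxterm of $f$ avoids the variables fixed to 1 with probability 1. Its free variables therefore contain a maxterm of $g$, which we take as $C$. Part (b) is dual. ∎

## 3 Setting Up the Analysis Framework

### 3.1 Lower Bounds

We recall the known construction [CFG+02, Lab08], noting that it uses inputs of only one value.

**Lemma 3.1.** *Every nonconstant monotone function satisfies $\mathcal R_1(f)\ge(\ell+1)/2$ and $\mathcal R(f)\ge(\mu+1)/2$.*

*Proof.* Let $C$ be a maxterm of size $\ell$. Give price 1 to its variables and price 0 to all others. For $e\in C$, let $x^e$ be 0 on $C\setminus\{e\}$ and 1 elsewhere. By minimality of $C$, we have $f(x^e)=1$ and $\tau_f(x^e)=1$.

On $x^e$, an algorithm must read $e$, since changing this variable changes the answer. Until it does so, it receives the same answers as on the input that is 0 exactly on $C$. A deterministic algorithm thus searches $C$ in a fixed order. It pays at least $\ell$ for some $e$, and at least $(\ell+1)/2$ on average over $e$. Averaging over the coins proves the first bound.

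The dual construction gives $(k+1)/2$ on false inputs. ∎

### 3.2 Upper Bounds

We first allow the algorithm to know a distribution of the input, as in Yao's principle [Yao77].

**Lemma 3.2.** *Fix $f$, the prices, a set $X$ of inputs, and a number $\alpha$. Suppose that, for every distribution on $X$, some deterministic algorithm has expected cost at most $\alpha\,\mathbb E[\tau_f(x)]$. Then some randomized algorithm has expected cost at most $\alpha\,\tau_f(x)$ on every $x\in X$.*

*Proof.* Consider the finite zero-sum game in which one player chooses a decision tree $A$ for $f$ without repeated queries, and the other chooses $x\in X$. The first player pays $\mathrm{cost}_A(x)-\alpha\,\tau_f(x)$. By hypothesis and the minimax theorem, the first player has a mixed strategy whose expected payment is at most 0 against every $x$. ∎

Call a family $\mathcal F$ *$D$-light* if, for every cover $w$ of $\mathcal F$, there is a cover $y$ of $\mathcal F$ with $y\le w$ coordinatewise and $|y|\le D$. The next lemma selects the set to read in one round.

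**Lemma 3.3.** *Let $D>0$ and let $\mathcal F$ be $D$-light. Let $Q$ be any random member of $\mathcal F$, and put $p_e=\Pr[e\in Q]$. For all prices $c\ge0$, there is a set $S\in\mathcal F$ with*
$$
\sum_{e\in S}c_e\,(2-Dp_e)\;\le\;\mathbb E[c(Q)]. \tag{1}
$$

*Proof.* Define discounted prices $c'_e=c_e\max\{0,\,2-Dp_e\}$. Choose $S\in\mathcal F$ minimizing $c'(S)$, and let $\lambda=c'(S)$. It suffices to prove $\lambda\le\mathbb E[c(Q)]$, so assume $\lambda>0$.

The vector $c'/\lambda$ covers $\mathcal F$. Hence there is a cover $y\le c'/\lambda$ with $|y|\le D$. Whenever $y_e>0$, we have $2-Dp_e>0$ and
$$
c_e\ge\frac{\lambda y_e}{2-Dp_e}.
$$
For every $u<2$,
$$
\frac{u}{2-u}-(2u-1)=\frac{2(u-1)^2}{2-u}\ge0 .
$$
Taking $u=Dp_e$, we obtain
$$
p_ec_e\ge\lambda y_e\Bigl(2p_e-\frac1D\Bigr).
$$
This also holds when $y_e=0$. Summing over $e$ gives
$$
\mathbb E[c(Q)]\;\ge\;\lambda\Bigl(2\,\mathbb E[y(Q)]-\frac{|y|}{D}\Bigr)\;\ge\;\lambda,
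$$
because $y(Q)\ge1$ for every $Q\in\mathcal F$. ∎

We use this lemma in two settings. Each assigns a family $\mathcal F(g)$ and a positive integer $D(g)$ to every nonconstant restriction $g$.

| Setting | Inputs measured | $\mathcal F(g)$ | $D(g)$ |
|---|---|---|---|
| One-sided | true inputs | minterms of $g$ | $\ell(g)$ |
| Two-sided | all inputs | minterms and maxterms of $g$ | $k(g)+\ell(g)-1$ |

In both settings, every measured input has a cheapest certificate in $\mathcal F(g)$. Moreover, by Lemma 2.1, reading any member of $\mathcal F(g)$ either makes the function constant or decreases $D$ by at least 1.

**Lemma 3.4.** *Fix one of the two settings. Suppose that $\mathcal F(g)$ is $D(g)$-light for every nonconstant restriction $g$ of $f$. Then, for all prices, some randomized algorithm has expected cost at most $\frac{D(f)+1}{2}\,\tau_f(x)$ on every measured input $x$.*

*Proof.* We prove the following by induction on $D(g)$. For every distribution on the measured inputs of $g$, some deterministic algorithm for $g$ has expected cost at most $\frac{D(g)+1}{2}\,\mathbb E[\tau_g(x)]$. Lemma 3.2 then finishes the proof.

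Write $D=D(g)$. For each measured input $x$, fix a cheapest certificate $Q(x)\in\mathcal F(g)$. Put
$$
p_e=\Pr[e\in Q(x)],\qquad \Omega=\mathbb E[\tau_g(x)]=\sum_ep_ec_e .
$$
The algorithm reads the set $S$ given by Lemma 3.3. Let $g'$ be the resulting restriction, and let $x'$ be the unread part of $x$.

If $g'$ is constant, the algorithm stops, and we put $\tau_{g'}(x')=0$. Otherwise, $x'$ is a measured input of $g'$ and $D(g')\le D-1$. The algorithm then continues by induction, using the distribution conditioned on the answers. After answers of probability zero, it reads all remaining variables, so that it is correct on every input.

The set $Q(x)\setminus S$ certifies the value of $g'$ on $x'$. Therefore
$$
\mathbb E[\tau_{g'}(x')]\le\Omega-\sum_{e\in S}p_ec_e .
$$
By induction and (1), the total expected cost is at most
$$
c(S)+\frac D2\Bigl(\Omega-\sum_{e\in S}p_ec_e\Bigr)
=\frac D2\,\Omega+\frac12\sum_{e\in S}c_e(2-Dp_e)
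\le\frac{D+1}{2}\,\Omega .
$$
When $D=1$, every $g'$ is constant, so the same calculation proves the base case. ∎

## 4 The Optimal Ratio on True Inputs

In this section, we determine the randomized ratio for proving a true statement.

**Theorem 4.1.** *Every nonconstant network function $f$, and in particular every AND/OR tree, satisfies*
$$
\mathcal R_1(f)=\frac{\ell(f)+1}{2}.
$$

*Proof.* The lower bound is Lemma 3.1. For the upper bound, we verify the hypothesis of Lemma 3.4 in the one-sided setting.

Let $g$ be a nonconstant restriction, and let $w$ cover its minterms. Take the random maxterm $C$ from Lemma 2.2(a), and put $y_e=\Pr[e\in C]$. Then $y\le w$ and $|y|=\mathbb E|C|\le\ell(g)$. Every minterm $P$ satisfies $y(P)=\mathbb E|P\cap C|\ge1$. Thus the minterms of $g$ are $\ell(g)$-light. ∎

## 5 A Bound on All Inputs

We now measure the cost on true and false inputs together.

**Theorem 5.1.** *Every nonconstant network function $f$, and in particular every AND/OR tree, satisfies*
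$$
\frac{\max\{k,\ell\}+1}{2}\;\le\;\mathcal R(f)\;\le\;\frac{k+\ell}{2}.
$$

*Proof.* The lower bound is Lemma 3.1. For the upper bound, we use Lemma 3.4 in the two-sided setting.

Let $w$ cover both the minterms and the maxterms of a nonconstant restriction $g$. Take independently the random maxterm $C$ and the random minterm $P$ from Lemma 2.2. Put
$$
a_e=\Pr[e\in C],\qquad b_e=\Pr[e\in P],\qquad y_e=\max\{a_e,b_e\}.
$$
Then $y\le w$. The vector $a$ covers the minterms and $b$ covers the maxterms, so $y$ covers both.

Since $a_e,b_e\in[0,1]$, we have $y_e\le a_e+b_e-a_eb_e$. By independence,
$$
|y|\le\mathbb E|C|+\mathbb E|P|-\mathbb E|C\cap P|\le\ell(g)+k(g)-1 .
$$
Thus $\mathcal F(g)$ is $D(g)$-light, and Lemma 3.4 gives the ratio $(k+\ell)/2$. ∎

## 6 A Polynomial-Time Algorithm for AND/OR Trees

When $k=\ell$, Theorem 5.1 only matches the deterministic ratio. We now use the tree structure to obtain a saving in this case too.

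**Theorem 6.1.** *Let $T$ be an AND/OR tree with $\mu\ge2$ in which every gate has at least $K\ge2$ children. There is a polynomial-time randomized algorithm for $T$ with competitive ratio at most*
$$
\min\Bigl\{\frac{3\mu}{4},\ \frac\mu2+\frac{\mu-1}{2K-2}\Bigr\}.
$$
*If $T$ has depth at most two, its ratio is $(\mu+1)/2$.*

We build a procedure for each subtree by interleaving the procedures of its children. These use independent coins. We may pause a procedure, and we may inspect the price of its next query before executing it. Interleaving does not change the sequence of queries that a child makes.

A procedure has *1-ratio* $\rho$ if its expected cost is at most $\rho\,\tau$ on every true input. Its *0-ratio* is defined dually. A subtree is *narrow* if it has no OR gate. It is then the conjunction of its leaves. If their total price is $a$, evaluating it costs at most $a$, and its only minterm costs exactly $a$.

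### 6.1 Three Ways to Evaluate an OR

Each rule below stops when one part returns 1, or when all parts have returned 0. On a true input, $\tau$ is the least certificate price among the true parts.

**Lemma 6.2.** *An OR of $m$ narrow subtrees can be evaluated with 1-ratio $(m+1)/2$.*

*Proof.* Let $a_i$ be the total price of subtree $i$. Draw independent uniform numbers $U_i\in[0,1]$, and evaluate the subtrees in increasing order of $U_ia_i$.

Let $j$ be a true subtree with $a_j=\tau$. For $i\ne j$,
$$
a_i\Pr[U_ia_i\le U_ja_j]\le\mathbb E[U_ja_j]=\frac{a_j}{2}.
$$
The expected cost is therefore at most $a_j+(m-1)a_j/2$. ∎

**Lemma 6.3.** *Procedures on disjoint variables with 1-ratios $\rho_1,\dots,\rho_r\ge1$ can be interleaved to evaluate their OR with 1-ratio $\sum_i\rho_i$.*

*Proof.* The *key* of an unfinished procedure $i$ is the amount it has spent, plus the price of its next query, all divided by $\rho_i$. Always execute the next query of a procedure with the smallest key.

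Let $j$ be a true part attaining $\tau$, and let $W$ be the cost of running its procedure to completion. Until we stop, procedure $j$ is unfinished and its key is at most $W/\rho_j$. Hence every procedure $i$ spends at most $\rho_iW/\rho_j$. Now use $\mathbb E W\le\rho_j\tau$. ∎

**Lemma 6.4.** *A procedure with 1-ratio $R\ge1$ and a narrow subtree on disjoint variables can be interleaved to evaluate their OR with 1-ratio $R+3/4$.*

*Proof.* Let $a$ be the total price of the narrow subtree, and draw $b$ uniformly from $[0,4Ra/3]$. Run the given procedure until it finishes or its next query would take its cost above $b$. If the OR is still undetermined, evaluate the narrow subtree, and then resume the given procedure if necessary.

Suppose that the narrow subtree is true and attains $\tau=a$. The expected cost is at most
$$
\mathbb E b+a=\Bigl(\frac{2R}{3}+1\Bigr)a\le\Bigl(R+\frac34\Bigr)\tau .
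$$

Otherwise, the other part is true and attains $\tau$. Let $W$ be the cost of completing its procedure. We touch the narrow subtree only if $b<W$, and
$$
a\Pr[b<W\mid W]\le\frac{3W}{4R}.
$$
The expected cost is at most $\bigl(1+\frac{3}{4R}\bigr)\mathbb E W\le\bigl(R+\frac34\bigr)\tau$. ∎

### 6.2 Proof of Theorem 6.1

Merge adjacent gates of the same type. This preserves the function and the lower bound on fan-in.

**The algorithm.** At an OR gate, let $m$ be the number of narrow children. Combine the other children, if there are any, by Lemma 6.3.

- If $m=1$, add the narrow child by Lemma 6.4.
- If $m\ge2$, combine the narrow children by Lemma 6.2, and join the result to the other children by Lemma 6.3.

At an AND gate, use the dual construction, exchanging AND with OR and 0 with 1. Each next query can be found in polynomial time.

**The recurrence.** We bound the 1-ratio by a number $\rho(v)$ for each node $v$. The argument for the 0-ratio is dual.

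A leaf has $\rho=1$. On a true input of an AND gate, all children run to completion and their certificate prices add. Whatever the interleaving, we may therefore take $\rho(v)$ to be the maximum over the children.

At an OR gate, let $R$ be the sum of $\rho$ over the children that are not narrow. The three lemmas give
$$
\rho(v)=
\begin{cases}
R & \text{if } m=0,\\
R+3/4 & \text{if } m=1,\\
R+(m+1)/2 & \text{if } m\ge2.
\end{cases} \tag{2}
$$
The parameter $\ell$ adds at OR gates and takes the maximum at AND gates. It equals 1 exactly for narrow subtrees, which have $\rho=1$.

**Solving the recurrence.** We claim that every node with $\ell(v)\ge2$ satisfies
$$
\rho(v)\le\frac{3\ell(v)}4
\qquad\text{and}\qquad
\rho(v)\le\frac{\ell(v)}2+\frac{\ell(v)-1}{2K-2}. \tag{3}
$$
Both right-hand sides increase with $\ell(v)$ and are at least 1. This handles AND gates.

Consider an OR gate with $m$ narrow children and $r$ other children. The values of $\ell$ at the latter sum to $\ell(v)-m$. The term added to $R$ in (2) is at most $3m/4$, which proves the first bound by induction. That term is also at most $(m+1)/2$, so
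$$
\rho(v)\le\frac{\ell(v)-m}{2}+\frac{\ell(v)-m-r}{2K-2}+\frac{m+1}{2}
\le\frac{\ell(v)}2+\frac{\ell(v)-1}{2K-2},
$$
where we used $m+r\ge K$. This proves (3).

Applying (3) and its dual at the root gives the stated ratio. If $\ell=1$ or $k=1$, the corresponding one-sided ratio is 1, which also satisfies the bound.

Finally, in a tree of depth at most two, all children of an OR gate are narrow. Then (2) gives the 1-ratio $(\ell+1)/2$, and dually the 0-ratio is $(k+1)/2$. This is optimal by Lemma 3.1. ∎

## 7 Matroids

The framework also applies beyond networks. The *spanning function* of a matroid is 1 when the elements of value 1 contain a basis. Its minterms are the bases. Its maxterms are the cocircuits, that is, the complements of hyperplanes.

**Theorem 7.1.** *The spanning function $f$ of every matroid of positive rank satisfies $\mathcal R_1(f)=(\ell(f)+1)/2$.*

*Proof.* We use two standard facts [Oxl11]. The greedy algorithm finds a minimum-weight basis, and a flat of corank $r$ is the intersection of $r$ hyperplanes.

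Every nonconstant restriction of $f$ is the spanning function of a minor. By Lemmas 3.1 and 3.4, it therefore suffices to show that the bases of a matroid with largest cocircuit size $\ell$ are $\ell$-light.

Let $w$ cover the bases. For $\theta\ge0$, let $F_\theta$ be the closure of $\{e:w_e\le\theta\}$. Let $r_\theta$ be its corank, and let $S_\theta$ be its complement. A greedy basis has exactly $r_\theta$ elements of weight greater than $\theta$. Its weight is thus
$$
\lambda=\int_0^\infty r_\theta\,d\theta\ge1 .
$$
Define
$$
y_e=\frac1\lambda\int_0^\infty\mathbf 1[e\in S_\theta]\,d\theta .
$$
Since $e\in S_\theta$ implies $w_e>\theta$, we have $y\le w$. Every basis has at least $r_\theta$ elements in $S_\theta$, so $y$ covers the bases. Finally, $S_\theta$ is a union of $r_\theta$ cocircuits. Hence $|S_\theta|\le\ell r_\theta$, and $|y|\le\ell$. ∎

## References

[BI87] M. Blum and R. Impagliazzo. Generic oracles and oracle classes. *FOCS*, 1987.

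[BLT20] G. Blanc, J. Lange, and L.-Y. Tan. Query strategies for priced information, revisited. arXiv:2010.11381, 2020.

[CFG+02] M. Charikar, R. Fagin, V. Guruswami, J. Kleinberg, P. Raghavan, and A. Sahai. Query strategies for priced information. *J. Comput. Syst. Sci.* 64(4), 2002. Preliminary version in *STOC* 2000.

[CL11] F. Cicalese and E. S. Laber. On the competitive ratio of evaluating priced functions. *J. ACM* 58(3), 2011.

[FF56] L. R. Ford and D. R. Fulkerson. Maximal flow through a network. *Canad. J. Math.* 8, 1956.

[GKN20] T. Grossman, I. Komargodski, and M. Naor. Instance complexity and unlabeled certificates in the decision tree model. *ITCS*, 2020.

[KMMO94] A. R. Karlin, M. S. Manasse, L. A. McGeoch, and S. Owicki. Competitive randomized algorithms for nonuniform problems. *Algorithmica* 11, 1994.

[Lab08] E. S. Laber. A randomized competitive algorithm for evaluating priced AND/OR trees. *Theoret. Comput. Sci.* 401, 2008. Preliminary version in *STACS* 2004.

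[LM26] A. H.-H. Liu and N. S. Mande. Instance complexity of Boolean functions. *Discrete Math. Theor. Comput. Sci.* 28(2), 2026.

[NQR25] S. Nadimpalli, M. Qiao, and R. Rubinfeld. No price tags? No problem: query strategies for unpriced information. arXiv:2511.06170, 2025.

[Oxl11] J. Oxley. *Matroid Theory*, second edition. Oxford University Press, 2011.

[SW86] M. Saks and A. Wigderson. Probabilistic Boolean decision trees and the complexity of evaluating game trees. *FOCS*, 1986.

[Yao77] A. C.-C. Yao. Probabilistic computations: toward a unified measure of complexity. *FOCS*, 1977.
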